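\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.5in,textwidth=6.7in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Seo--Yee Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{Seaweed Algebras and the Conjectures of Seo and Yee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Index of partitions, seaweed algebras, copartitions, circle method}
\subjclass[2020]{05A17, 11P82}

\begin{document}

\begin{abstract}
Craig settled a conjecture on the index of seaweed algebras by showing that $(q,-q^{m-1};q^m)_\infty^{-1}$ has non-negative coefficients when $m=4$. Seo and Yee conjectured the same for all $m\ge4$. We prove that the coefficient of $q^n$ is positive for every $m\geq4$ and every $n\ge2500m$, and we reduce the conjecture for all moduli together to one finite computation, which we do not perform. We also show that the monotonicity conjecture of Seo and Yee is true for even $m$ and false for odd $m$. Finally, we prove the Burson--Eichhorn positivity conjecture in the case $a+b=m$ for all but finitely many ratios $a/b$.
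\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A partition $\lambda$ of $n=|\lambda|$ is a weakly decreasing list of positive integers with sum $n$. Write $(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$ and $(a,b;q)_\infty:=(a;q)_\infty(b;q)_\infty$. For integers $m\ge4$, we study the series
\[
G_m(q):=\sum_{n\ge0}a_m(n)q^n:=\frac1{(q,-q^{m-1};q^m)_\infty}.
\]

These series come from Lie theory. Dergachev and Kirillov \cite{DK} attached a \emph{seaweed algebra} to each pair of compositions of $n$. Coll, Mayers, and Mayers \cite{CMM} considered the index of the seaweed subalgebra of $\mathfrak{sl}_n$ attached to $(\lambda,\{n\})$, which we call the \emph{index} of $\lambda$. The empty partition is given index $-1$. For a set $\mathcal S$ of partitions, let $e_{\mathcal S}(n)$ and $o_{\mathcal S}(n)$ count the partitions of $n$ in $\mathcal S$ with even and odd index. Seo and Yee \cite[Theorem 2]{SY} proved that
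\begin{equation}\label{index}
\sum_{n\ge0}(-1)^{\lceil n/2\rceil}\big(o_{\mathcal S}(n)-e_{\mathcal S}(n)\big)q^n=\sum_{\lambda\in\mathcal S}i^{\mathrm{op}(\lambda)}(-iq)^{|\lambda|},
\end{equation}
where $\mathrm{op}(\lambda)$ is the number of odd parts. For partitions into parts congruent to $\pm1$ modulo $4d$, the right side is $G_{4d}(q)$. The Coll--Mayers--Mayers Conjecture, that $|e_{\mathcal S}(n)-o_{\mathcal S}(n)|=a_4(n)$ for partitions into odd parts, is therefore the first case of the following \cite[Conjectures 4 and 5]{SY}.

\begin{conj}
Let $m\ge4$.

\noindent\textnormal{(1)} We have $a_m(n)\ge0$ for all $n$.

\noindent\textnormal{(2)} We have $a_m(n)\ge a_m(n-m)$ for all sufficiently large $n$.
\end{conj}

To our knowledge, only the case $m=4$ has been treated. Chern \cite{Chern} estimated $(q^a;q^M)_\infty^{-1}$ near all roots of unity, with errors depending on $M$, and deduced that $a_4(n)>0$ for $n\ge2.4\times10^{14}$. Craig \cite{Craig} proved non-negativity for $n\ge350000$ and checked the remaining coefficients by computer, which established the Coll--Mayers--Mayers Conjecture. Our main result covers every modulus, with a threshold that is linear in $m$.

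\begin{theorem}\label{main}
For all $m\ge4$ and $n\ge2500m$, we have $a_m(n)>0$. Moreover, the number of negative coefficients of $G_m(q)$ is bounded independently of $m$, and part \textnormal{(1)} of the Seo--Yee Conjecture holds for all $m$ if and only if $a_m(n)\ge0$ for the finitely many pairs with $4\le m\le5002$ and $n<2500m$.
\end{theorem}

Thus for partitions into parts congruent to $\pm1$ modulo $4d$, we have $|e_{\mathcal S}(n)-o_{\mathcal S}(n)|=a_{4d}(n)$ for every $d\geq1$ and $n\ge10000d$. Theorem \ref{main} comes from an asymptotic formula that is uniform in $m$. With $N:=n/m$, put
\[
M_m(n):=\frac{\sqrt3\,\Gamma(1+\frac1m)}{2^{1/m}\pi^2}\left(\frac{\pi}{\sqrt{12N}}\right)^{1+\frac1m}\exp\left(\pi\sqrt{\frac N3}\right).
\]

\begin{theorem}\label{asymp}
For $m\ge4$ and $N\ge2500$ we have, with an absolute implied constant,
\[
a_m(n)=M_m(n)\left(1+O\big(N^{\frac1m-\frac12}\log N\big)\right).
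\]
If also $m\le2N+3$, then $|a_m(n)-M_m(n)|\le0.92\,M_m(n)$.
\end{theorem}

The same estimates decide part (2) of the conjecture for every modulus.

\begin{theorem}\label{mono}
Fix $m\ge4$ and $h\ge1$. For all sufficiently large $n$, the difference $a_m(n)-a_m(n-h)$ is positive if $h$ is even, and is non-zero with sign $(-1)^n$ if $h$ is odd. In particular, part \textnormal{(2)} of the Seo--Yee Conjecture is true for every even $m$ and false for every odd $m$.
\end{theorem}

In their work on copartitions, Burson and Eichhorn \cite[Conjecture 5.1]{BE} conjectured that the product $(-q^{a+b};q^m)_\infty/(-q^a,q^b;q^m)_\infty$ has non-negative coefficients whenever $b\mid a$. They proved this for $a=b$ and noted that Craig's theorem gives the case $(a,b,m)=(3,1,4)$. Li \cite{Li} recently proved it for $a\equiv b\pmod m$, and in general in degrees below $a+2m$. When $a+b=m$, these results settle only the ratios $a/b=1$ and $a/b=3$.

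\begin{theorem}\label{copart}
For $m>5000$, every coefficient of $F_m(q):=(-q^m;q^m)_\infty G_m(q)$ is non-negative. Equivalently, the Burson--Eichhorn Conjecture holds whenever $a+b=m$ and $a/b\ge5000$.
\end{theorem}

By \eqref{index}, this gives infinitely many identities of Coll--Mayers--Mayers type that hold for all $n$. Namely, if $d>1250$ and $\mathcal S$ consists of the partitions into parts congruent to $0,\pm1$ modulo $4d$ with no repeated even part, then $\sum_n|e_{\mathcal S}(n)-o_{\mathcal S}(n)|q^n=F_{4d}(q)$.

\begin{remark}
We have not carried out the finite computation in Theorem \ref{main}, so part (1) of the Seo--Yee Conjecture is not proved in full here. For $m=4$ our threshold is $10000$. As reported in \cite{Craig}, Chern had already checked that range, so Theorem \ref{main} recovers Craig's theorem with no further computation. None of our proofs uses computed coefficients.
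\end{remark}

From \cite{Craig} we take the plan of combining Wright's circle method with Euler--Maclaurin summation, and the device of treating the first terms of a logarithmic series separately on the minor arcs. The new difficulty is that $2m$ roots of unity compete, and as $m$ grows the exponential gap between $q=1$ and its neighbors disappears. We therefore bound each of these arcs by an explicit constant times a sharp order of growth, and we draw the saving from the single factor $(1-q)^{-1}$.

Section \ref{prelim} contains a dilogarithm inequality, the summation formulas, and two lemmas on small coefficients. Section \ref{estimates} estimates $G_m(q)$ on the major and minor arcs. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

Throughout, $t>0$ and $u$ are real, and
\[
A:=\frac{\pi^2}{12},\qquad t_0:=0.01814,\qquad T:=\frac At,\qquad \tau:=t(1+iu),\qquad \rho:=\sqrt{1+u^2},\qquad s:=\frac u\rho.
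\]
Note that $du=\rho^3ds$, that $\sqrt{A/2500}<t_0$, and that $T>45.3$ when $t\le t_0$. As in \cite{Craig}, $O_\le(X)$ denotes a quantity of modulus at most $X$.

\subsection{The Dilogarithm}

For $|\zeta|=1$, let $\theta\in[0,\frac\pi2]$ be the distance from $\arg\zeta$ to $\pi\Z$, and put $\Lambda(\zeta):=\Li_2(\zeta)+\Li_2(-\bar\zeta)$. The even terms of $\sum_r(\zeta^r+(-\bar\zeta)^r)/r^2$ are real and the odd terms are imaginary. Summing these standard Fourier series gives
\begin{equation}\label{DS}
\Lambda(\zeta)=A-D\pm iS,\qquad D:=\frac{\theta(\pi-\theta)}2,\qquad S:=\int_0^\theta\log\cot\frac v2\,dv,
\end{equation}
where $A-D=\frac14(\Li_2(\zeta^2)+\Li_2(\bar\zeta^2))$. The next lemma is a quantitative form of the inequality $\re\sqrt{\Lambda(\zeta)}\le\sqrt A$. Ranking singularities by such square roots is familiar from the study of partition polynomials; see Boyer and Parry \cite{BP}.

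\begin{lemma}\label{dilog}
Let $A':=A-0.08$.

\noindent\textnormal{(1)} If $\theta\le\frac15$, then $|\Lambda(\zeta)|\le1.06$ and
\[
\re\frac{\Lambda(\zeta)}{1+iu}\le A-0.4As^2-\frac{0.365\,\theta}{\rho^2}.
\]
\textnormal{(2)} If $\theta\ge\frac15$, then $|\Lambda(\zeta)|\le1.91$, the number $u_0:=\im\Lambda(\zeta)/(2A')$ satisfies $|u_0|\le1.234$, and
\[
\re\frac{\Lambda(\zeta)}{1+iu}\le A'-\frac{A'(u-u_0)^2}{\rho^2}.
\]
\end{lemma}

\begin{proof}
The left side of both inequalities is $(A-D+u\im\Lambda(\zeta))/\rho^2$. From $\cot v\le1/v$ we get $S^2/\theta\le\theta(1+\log(2/\theta))^2$, and this bound increases for $\theta<2/e$. Hence $S^2\le2.182\,\theta$ for $\theta\le\frac15$, and $S^2\le2.6\,\theta$ for $\theta\le\frac13$.

If $\theta\le\frac15$, then $D\ge1.4707\,\theta$ and
\[
S|u|\le0.6Au^2+\frac{S^2}{2.4A}\le0.6Au^2+1.1055\,\theta.
\]
Also $|\Lambda(\zeta)|^2\le A^2+0.437$. This proves (1).

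The last inequality of (2) is equivalent to $S^2\le4A'(D-0.08)$. For $\frac15\le\theta\le\frac13$ we have $D-0.08\ge1.4\,\theta-0.4\,\theta$, and the claim follows since $4A'>2.969$. Next, $S-D$ is increasing, because its derivative is $\int_\theta^{\pi/2}(\csc v-1)\,dv$. At $\theta=\frac\pi2$ we have $D=1.2337\ldots$, while $S=1.8319\ldots$ is twice Catalan's constant. So $S\le D+0.6$. For $\theta\ge\frac13$ we have $0.468\le D\le1.234$. The inequality $(D+0.6)^2\le2.969(D-0.08)$ holds at both ends of this interval, and hence throughout by convexity. The bounds on $u_0$ and $\Lambda(\zeta)$ follow from $S\le1.832$ and $|A-D|\le0.53$.
\end{proof}

\subsection{Euler--Maclaurin Approximation}

For $|\xi|=1$ and $b>0$, let
\[
L(\xi,b;\tau):=-\sum_{k\ge0}\Log\left(1-\xi e^{-(k+b+\frac12)\tau}\right).
\]
The main terms in the next lemma are classical (compare \cite{Craig,Zagier}). We need explicit errors that are uniform in $\xi$.

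\begin{lemma}\label{EM}
\textnormal{(1)} We have
\[
L(\xi,b;\tau)=\frac{\Li_2(\xi)}\tau+\int_0^b\Log(1-\xi e^{-v\tau})\,dv+R,\qquad |R|\le\frac{\rho^2}{24b}.
\]
\textnormal{(2)} If $t\le t_0$, $|u|\le1$ and $b\le\frac32$, then
\begin{align*}
L(1,b;\tau)&=\frac{2A}\tau+b\Log\tau+\log\frac{\Gamma(b+\frac12)}{\sqrt{2\pi}}+O_\le\big((0.29+0.37b^2)t\big),\\
L(-1,b;\tau)&=-\frac A\tau+b\log2+O_\le\big((0.29+0.37b^2)t\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\re z=\sigma>0$. Taylor's theorem and Chebyshev's integral inequality give
\[
\left|2\sinh\frac z2-z\right|\le\frac{|z|^3}8\int_0^1(1-v)^2\cosh\frac{v\sigma}2\,dv\le\frac{|z|^3}{24\sigma}\cdot2\sinh\frac\sigma2.
\]
Since $|\sinh\frac z2|\ge\sinh\frac\sigma2$, we obtain
\begin{equation}\label{sinh}
\left|\frac1{2\sinh(z/2)}-\frac1z\right|\le\frac{|z|^2}{24\sigma}.
\end{equation}
With $w=\xi e^{-b\tau}$ we have $L(\xi,b;\tau)=\sum_{r\ge1}w^r/(2r\sinh\frac{r\tau}2)$, and the two main terms in (1) add up to $\Li_2(w)/\tau$. So \eqref{sinh} gives $|R|\le\frac{|\tau|^2}{24t}\sum_{r\geq1}e^{-rbt}\le\frac{\rho^2}{24b}$.

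For (2), note that $R$ is the error of the midpoint rule on $[b,\infty)$ for $g(v)=-\Log(1-\xi e^{-v\tau})$. Thus
\[
R=-\int_b^\infty\omega(v)g''(v)\,dv,\qquad \omega(v):=\tfrac12\operatorname{dist}(v-b,\Z)^2\le\tfrac18.
\]
If $\xi=-1$, then $g''(v)=-\tau^2/(4\cosh^2\frac{v\tau}2)$. Here $|\cosh\frac{v\tau}2|^2\ge\cosh^2\frac{vt}2-(\frac{vt}2)^2\ge\frac12\cosh^2\frac{vt}2$, so $|R|\le t/4$.

If $\xi=1$, then $g''(v)=v^{-2}+\tau^2\phi(v\tau)$ with $\phi(z)=(2\sinh\frac z2)^{-2}-z^{-2}$. The term $v^{-2}$ contributes the midpoint error for $-\log v$, which by Stirling's formula is
\[
\log\frac{\Gamma(b+\frac12)}{\sqrt{2\pi}}-b\log b+b.
\]
By \eqref{sinh} and $|2\sinh\frac z2|\ge\sigma$, we have $|\phi(v\tau)|\le\min(\frac16,\frac2{v^2t^2})$. So the other term contributes at most $\frac18\cdot2t\cdot\frac2{\sqrt3}<0.29t$.

Finally, for $|z|\le0.04$ we have
\begin{equation}\label{logs}
\Log(1-e^{-z})=\Log z+O_\le(0.51|z|),\qquad \Log(1+e^{-z})=\log2+O_\le(0.51|z|).
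\end{equation}
These evaluate the integral in (1) with error at most $0.255b^2|\tau|\le0.37b^2t$.
\end{proof}

\subsection{Small Coefficients}

The first lemma will let us assume that $m$ is at most about $2n/m$.

\begin{lemma}\label{stable}
Let $k=\lfloor n/(m-1)\rfloor$ and $j=\min(n-mk,k)$, so that $|j|\le k$. If $m\ge2k+2$, then $a_m(n)=a_{m'}(m'k+j)$ for every $m'\ge\max(4,2k+2)$. This value is positive if $j=k$.
\end{lemma}

\begin{proof}
Write $(zQ,-Q/z;Q)_\infty^{-1}=\sum c(p,r)z^pQ^r$, so that $c(p,r)=0$ for $|p|>r$. Taking $z=q$ and $Q=q^m$ shows that $a_m(n)=\sum_{mr+p\le n}c(p,r)$. A non-zero term with $r>k$ has $mr+p\ge(m-1)(k+1)>n$. One with $r<k$ has $mr+p\le(m+1)(k-1)\le(m-1)k\le n$. Hence
\[
a_m(n)=\sum_{r<k}\sum_pc(p,r)+\sum_{p\le j}c(p,k).
\]
This depends only on $k$ and $j$, and the pair $(m',m'k+j)$ has the same $k$ and $j$. If $j=k$, it is the sum of the coefficients of $(Q^2;Q^2)_\infty^{-1}$ up to degree $k$.
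\end{proof}

\begin{lemma}\label{inject}
The coefficient of $q^n$ in $F_m(q)$ is non-negative for $n<m^2-1$.
\end{lemma}

\begin{proof}
The $q$-binomial theorem gives
\[
F_m(q)=\sum_{w\ge0}(-1)^w\frac{q^{w(m-1)}}{(q^m;q^m)_w(q^{mw+1};q^m)_\infty}.
\]
Up to sign, the coefficient of $q^n$ in the $w$-th term counts partitions of $n-w(m-1)$ into parts $mk$ with $1\le k\le w$ and parts $mk+1$ with $k\ge w$. For $w\ge1$, replace each part $mk$ by one part $m(k-1)+1$ and $m-1$ ones, and then append $w(m-1)$ ones. The result $\lambda$ is counted by the term $w=0$, and for fixed $w$ this map is injective.

Let $\nu_w$ be the number of parts of $\lambda$ strictly between $1$ and $mw+1$. The number $f$ of ones in $\lambda$ exceeds $(m-1)(w+\nu_w)$ by a non-negative multiple of $m$. If $\lambda$ arises from two values $w<w'$, then $w+\nu_w<w'+\nu_{w'}$ are positive and congruent modulo $m$. This forces $n\ge f\ge(m-1)(m+1)$. So for $n<m^2-1$ the images are disjoint, and the term $w=0$ dominates all the others together.
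\end{proof}

\section{Estimates of Key Terms}\label{estimates}

From now on $t\le t_0$, $\alpha:=1/m$ and $b_\pm:=\frac12\pm\alpha$. We work on the circle $q=e^{-\alpha(t+iy)}$, with $y$ taken modulo $2\pi m$. Most of our bounds concern $H(q):=(1-q)G_m(q)$, which has the logarithm
\begin{equation}\label{lambert}
\log H(q)=\sum_{r\ge1}\frac{q^r+(-1)^rq^{-r}}r\cdot\frac{q^{mr}}{1-q^{mr}}.
\end{equation}

\subsection{Effective Major Arc Bounds}

For $0\le\ell<2m$, put $y=\pi\ell+tu$ and $\zeta=e^{-\pi i\ell/m}$, and let $\theta$ and $D$ be attached to $\zeta$ as in \eqref{DS}. Then $q=\zeta e^{-\alpha\tau}$ and $q^m=(-1)^\ell e^{-\tau}$. The \emph{major arc} $C_\ell$ is given by $|u|\le U_\ell$, where
\[
U_\ell:=\begin{cases}1&\text{if $\ell$ is odd or }\theta=0,\\ \sqrt3&\text{if $\ell$ is even and }0<\theta\le\frac15,\\ 3.4&\text{if $\ell$ is even and }\theta>\frac15.\end{cases}
\]
The rest of the circle forms the \emph{minor arcs} $\widetilde C$. We begin with $C_0$ and $C_m$.

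\begin{prop}\label{poles}
Let $|u|\le1$ and $c_m:=\Gamma(\alpha)/(2^\alpha\sqrt\pi)$.

\noindent\textnormal{(1)} We have $G_m(e^{-\alpha\tau})=c_m\tau^{\alpha-\frac12}\exp(A/\tau+O_\le(t))$.

\noindent\textnormal{(2)} Let $\eta=1-2\alpha$ for even $m$ and $\eta=1-\alpha$ for odd $m$. There is a constant $c_m'>0$ such that, as $t\to0$,
\[
G_m(-e^{-\alpha\tau})=c_m'\tau^{\alpha-\frac12+\eta}\exp(A/\tau+O_m(t)).
\]
\end{prop}

\begin{proof}
For (1), we have $\log H=L(1,b_+;\tau)+L(-1,b_-;\tau)$. Apply Lemma \ref{EM} (2), and apply \eqref{logs} to $1-e^{-\alpha\tau}$. Since $b_+^2+b_-^2\le\frac58$, the total error is at most $(0.58+0.232+0.181)t<t$.

For (2), let $0<c\le1$. Applying Lemma \ref{EM} (2) with $b=c+\frac12$ and restoring the first factor gives
\[
\frac1{(e^{-c\tau};e^{-\tau})_\infty}=\frac{\Gamma(c)}{\sqrt{2\pi}}\tau^{c-\frac12}e^{2A/\tau+O(t)},\qquad
\frac1{(-e^{-c\tau};e^{-\tau})_\infty}=2^{c-\frac12}e^{-A/\tau+O(t)}.
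\]
For even $m$ we have $G_m(-q)=(-q,q^{m-1};q^m)_\infty^{-1}$, which produces the power $\tau^{\frac12-\alpha}$. For odd $m$ we have
\[
G_m(-q)=(q^{m+1},q^{2m-1};q^{2m})_\infty^{-1}\,(-q,-q^{m-1};q^{2m})_\infty^{-1}.
\]
Here we use the two formulas with $2\tau$ in place of $\tau$. The exponential factor is again $e^{A/\tau}$, and the values $c=\frac{1+\alpha}2$ and $c=1-\frac\alpha2$ in the first pair produce the power $\tau^{\frac12}$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $|u|\le10$. If $\ell$ is even, then
\begin{equation}\label{even}
|H(q)|\le2\left(\frac{\theta+\frac38|\tau|}2\right)^{\frac12-\alpha}\exp\left(\re\frac{\Lambda(\zeta)}\tau+\frac{2\rho^2}9\right).
\end{equation}
If $\ell$ is odd, then
\begin{equation}\label{odd}
|H(q)|\le\left(2\theta+\tfrac34|\tau|\right)^{\frac12}\exp\left(\frac{A-D}{t\rho^2}+\frac{\rho^2}9+\frac4{15}+1.8|u|\right).
\end{equation}
In both cases the factor in front of the exponential is at most $2$.
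\end{lemma}

\begin{proof}
The last claim holds because $\theta+\frac38|\tau|<2$. Put $p(\xi):=\min(2,|1-\xi|+\frac38|\tau|)$. Since $|1-\xi e^{-v\tau}|\le\min(2,|1-\xi|+v|\tau|)$, Jensen's inequality shows that for $b\le\frac34$ the integral in Lemma \ref{EM} (1) has real part at most $b\log p(\xi)$. Also $1/b_++1/b_-\le\frac{16}3$. Thus, for every $\tau$ in the right half-plane,
\begin{equation}\label{pair}
\left|e^{L(\xi_1,b_+;\tau)+L(\xi_2,b_-;\tau)}\right|\le p(\xi_1)^{b_+}p(\xi_2)^{b_-}\exp\left(\re\frac{\Li_2(\xi_1)+\Li_2(\xi_2)}\tau+\frac{2\rho^2}9\right).
\end{equation}
For even $\ell$, the left side with $\xi_1=\zeta$ and $\xi_2=-\bar\zeta$ is $|H(q)|$. One of these two points lies within $\theta$ of $1$, and \eqref{even} follows.

Now let $\ell$ be odd. The terms of \eqref{lambert} with even $r$ sum to $\frac12(L(\zeta^2,b_+;2\tau)+L(\bar\zeta^2,b_-;2\tau))$. By \eqref{pair} with $2\tau$ in place of $\tau$, they account for all of \eqref{odd} except $\frac4{15}+1.8|u|$. The term with odd index $r$ is
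\[
-\frac{q^r-q^{-r}}{r(e^{r\tau}+1)},\qquad\text{where}\quad |q^r-q^{-r}|\le2\cosh\frac{rt}4,\quad |\re(q^r-q^{-r})|\le\frac{rt}2\cosh\frac{rt}4.
\]
If $rt|u|\le\frac\pi2$, then $(e^{r\tau}+1)^{-1}$ has modulus at most $e^{-rt}$, and its imaginary part has modulus at most $rt|u|e^{-rt}$. The real parts of these terms therefore sum to at most
\[
2t\left(\frac14+|u|\right)\sum_{r\text{ odd}}e^{-rt}\cosh\frac{rt}4\le\frac{16}{15}\left(\frac14+|u|\right),
\]
where we used $\sum_{r\text{ odd}}e^{-cr}\le\frac1{2c}$. The remaining terms have $r>X:=\pi/(2t|u|)>8.65$, and each has modulus at most $2/(r^2t)$. Their sum is at most $1/(t(X-1))\le0.72|u|$. This proves \eqref{odd}.
\end{proof}

\begin{prop}\label{major}
We have
\[
\int_{-U_\ell}^{U_\ell}|H(q)|\,du\le\begin{cases}3.8\,te^T&\text{if $\ell$ is odd},\\ 5.2\,(2/t)^\alpha\,te^T&\text{if $\ell$ is even}.\end{cases}
\]
\end{prop}

\begin{proof}
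Write $\theta=xt$. For $0<b\le\frac12$ and $c>0$, maximizing over $x$ gives
\begin{equation}\label{sup}
\left(x+\tfrac38\rho\right)^be^{-cx/\rho^2}\le\left(\frac b{ce}\right)^be^{3c/8}\rho.
\end{equation}

Suppose that $\ell$ is odd. In \eqref{odd} we use $D\ge\pi\theta/4$, the bound \eqref{sup} with $b=\frac12$ and $c=\frac\pi4$, and $1.8|u|\le0.18+4.5u^2$. This gives
\[
|H(q)|\le1.61\sqrt t\,\rho\exp(T-Ts^2+4.62u^2).
\]
For $|u|\le1$ we have $\rho^4e^{4.62u^2}\le e^{13.24s^2}\le e^{0.293Ts^2}$. Integrating in $s$ bounds the integral by $1.61\sqrt{\pi/(0.707A)}\,te^T<3.8\,te^T$.

Next suppose that $\ell$ is even and $\theta\le\frac15$. We use \eqref{even}, Lemma \ref{dilog} (1), and \eqref{sup} with $b=b_-$ and $c=0.365$. The function $(b/ce)^b$ is log-convex and is less than $0.71$ at $b=\frac14$ and $b=\frac12$. Hence
\[
|H(q)|\le1.44\sqrt t\,(2/t)^\alpha\rho\exp\left(T-0.4Ts^2+\tfrac29u^2\right).
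\]
The logarithm of $\rho^4e^{2u^2/9}$ is convex in $s^2\in[0,\frac34]$, so checking the endpoints gives $\rho^4e^{2u^2/9}\le e^{4.6s^2}\le e^{0.102Ts^2}$. The claim follows because $1.44\sqrt{\pi/(0.298A)}<5.2$.

Finally suppose that $\ell$ is even and $\theta>\frac15$. By \eqref{even}, Lemma \ref{dilog} (2) and $A'/t>40.9$, the integral is at most
\[
2e^{A'/t}\int_{-3.4}^{3.4}\exp\left(\frac{2\rho^2}9-\frac{40.9(u-u_0)^2}{\rho^2}\right)du.
\]
The range $|u|\le2$ contributes at most $e^{10/9}\sqrt{5\pi/40.9}<1.9$ to this last integral. Elsewhere $(u-u_0)^2/\rho^2\ge0.117$, so the rest contributes at most $2.8\exp(2.8-40.9\cdot0.117)<0.4$. Since $e^{-0.08/t}\le0.68t$ for $t\le t_0$, the total is less than $3.2\,te^T$.
\end{proof}

\subsection{Effective Minor Arc Bounds}

\begin{prop}\label{minor}
On $\widetilde C$ we have $|H(q)|\le e^{0.62/t}$.
\end{prop}

\begin{proof}
First let $y=\pi\ell+tu$ with $U_\ell\le|u|\le10$. By Lemma \ref{pointwise}, $t\log|H(q)|$ is at most
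\[
\frac{|\Lambda(\zeta)|}\rho+t_0\left(\log2+\frac{2\rho^2}9\right)\quad(\ell\text{ even}),\qquad
\frac A{\rho^2}+t_0\left(1+\frac{\rho^2}9+1.8\rho\right)\quad(\ell\text{ odd}).
\]
Both expressions are convex in $\rho$. For even $\ell$, $|\Lambda(\zeta)|$ is at most $A$, $1.06$ or $1.91$ according as $U_\ell$ is $1$, $\sqrt3$ or $3.4$. In every case the values at $\rho^2=1+U_\ell^2$ and $\rho^2=101$ are less than $0.61$.

Now suppose that $y$ is at distance at least $10t$ from $\pi\Z$. As $e^{-rt/2}\cosh(r\alpha t)\le1$, the $r$-th term of \eqref{lambert} has modulus at most $1/(r|\sinh\frac{r(t+iy)}2|)$. Therefore
\[
t\log|H(q)|\le\sum_{r\ge1}\min\left(\frac2{r^2},\frac t{r|\sin(ry/2)|}\right).
\]
The right side is even and $2\pi$-periodic, so we may assume $10t\le y\le\pi-10t$. The sums of $2/r^2$ over $r\ge5$, $r\ge6$ and $r\ge9$ are less than $0.4427$, $0.3627$ and $0.2351$. There are four ranges.

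If $10t\le y\le\frac\pi6$, then $\sin\frac{ry}2\ge\sin5rt\ge4.5rt$ for $r\le8$. The sum is at most $\frac1{4.5}\sum_{r\le8}r^{-2}+0.2351<0.58$.

If $\frac\pi6\le y\le\frac\pi3$, then $\csc\frac y2\le\csc\frac\pi{12}<3.864$, and $\sin\frac{ry}2\ge\frac12$ for $2\le r\le5$. The sum is at most $6.44t_0+0.3627<0.49$.

If $\frac\pi3\le y\le\frac{5\pi}6$, the terms $r=1,2$ contribute at most $3t_0$. For three consecutive values of $r$, the numbers $ry/2$ are at mutual distance at least $\frac\pi6$ modulo $\pi$. So at most one of them has $|\sin\frac{ry}2|<\sin\frac\pi{12}$. Apply this to $\{3,4,5\}$ and $\{6,7,8\}$. The bound is largest when the exceptions are $3$ and $6$, and the sum is at most
\[
3t_0+\frac29+\frac2{36}+3.864\,t_0\left(\frac14+\frac15+\frac17+\frac18\right)+0.2351<0.618.
\]

If $\frac{5\pi}6\le y\le\pi-10t$, then $|\sin\frac{ry}2|$ is at least $4.5rt$ for $r=2,4$ and at least $1/\sqrt2$ for $r=1,3$. The sum is at most $0.07+0.035+0.4427<0.55$.
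\end{proof}

\section{Proof of Theorems \ref{main}--\ref{copart}}\label{proofs}

By Cauchy's theorem,
\begin{equation}\label{cauchy}
a_m(n)=\frac1{2\pi m}\int_{-\pi m}^{\pi m}G_m(q)e^{N(t+iy)}\,dy.
\end{equation}
The main term comes from $C_0$. The other arcs are controlled by
\[
J^{\min}:=\frac1{2\pi m}\int_{\widetilde C}|G_m(q)|\,dy,\qquad J^{\mathrm{maj}}:=\frac1{2\pi m}\sum_{\ell=1}^{2m-1}\int_{C_\ell}|G_m(q)|\,dy.
\]
We compare these with
\[
W:=\frac{c_mt^{\alpha+\frac12}}{2\pi m}\sqrt{\frac\pi T}\,e^T=\frac{\sqrt3}{\pi^2}\,\Gamma(1+\alpha)\left(\frac t2\right)^\alpha te^T,
\]
using $\Gamma(1+\alpha)\ge\Gamma(\frac54)>0.9064$ and assuming that
\begin{equation}\label{range}
0<t\le t_0,\qquad 4\le m\le\frac{2A}{t^2}+3.
\end{equation}

\subsection{Error Bound for $J^{\min}$}

Apply Parseval's identity to $(1-q)^{-1/2}$ and use $4^{-k}\binom{2k}k\le(\pi k)^{-1/2}$. This shows that the mean of $|1-q|^{-1}$ over the circle is at most
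\[
1+\frac1\pi\log\frac1{1-e^{-2\alpha t}}\le1+\frac1\pi\log\frac mt\le1+\frac1\pi\log\frac2{t^3}.
\]
Proposition \ref{minor} now gives
\begin{equation}\label{Jmin}
\frac{J^{\min}}W\le\frac{\left(1+\frac1\pi\log(2/t^3)\right)e^{-0.2024/t}}{0.159\,t\,(t/2)^{1/4}}<0.082,
\end{equation}
since the middle expression increases on $(0,t_0]$. It is also $O(t)$.

\subsection{Error Bound for $J^{\mathrm{maj}}$}

On $C_\ell$ we have $|tu|\le0.02\pi$. So for $1\le\ell<2m$,
\[
|1-q|\ge2e^{-t/8}\left|\sin\frac y{2m}\right|\ge1.96\,e^{-t/8}\sin\frac{\pi\ell}{2m}.
\]
Thus $(m|1-q|)^{-1}\le1.023\,w_\ell$, where $w_\ell:=\frac1{2m}\csc\frac{\pi\ell}{2m}$. By convexity, $w_\ell\le\frac1{2\pi}\int\csc v\,dv$, the integral being taken over $|v-\frac{\pi\ell}{2m}|\le\frac\pi{2m}$. We use this for all $\ell$ except $1$ and $2m-1$, and obtain
\[
\sum_{\ell\text{ even}}w_\ell\le\frac1\pi\log\frac{4m}\pi,\qquad
\sum_{\ell\text{ odd}}w_\ell\le\frac14\csc\frac\pi8+\frac1\pi\log\frac{2m}\pi\le\frac1\pi\log5m.
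\]
Since $1.023/(2\sqrt3\cdot0.9064)<0.326$, Proposition \ref{major} yields
\begin{equation}\label{f12}
\frac{J^{\mathrm{maj}}}W\le0.326(3.8f_1+5.2f_2),\qquad f_1:=t\left(\frac2t\right)^{\alpha}\log5m,\quad f_2:=t\left(\frac2t\right)^{2\alpha}\log\frac{4m}\pi.
\end{equation}

Both $f_1$ and $f_2$ increase with $t$. For $m\le5003$ we may therefore take $t=t_0$. The derivative of $f_j$ in $m$ has the sign of $m/\log(\kappa_jm)-j\log(2/t_0)$, where $\kappa_1=5$ and $\kappa_2=4/\pi$. This quantity increases with $m\geq4$, so on any interval $f_j$ is largest at an endpoint. At $m=4$ we have $f_1<0.177$ and $f_2<0.311$. For $5001\le m\le5003$ we have $f_1<0.184$ and $f_2<0.16$.

The last two bounds persist for $m>5003$. Indeed, by \eqref{range} we may replace $t$ by $\sqrt{2A/(m-3)}$ and $\alpha$ by $1/5003$, and the resulting expressions decrease in $m$. We conclude that
\begin{equation}\label{Jmaj}
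J^{\mathrm{maj}}\le0.756\,W\quad(m\ge4),\qquad J^{\mathrm{maj}}\le0.5\,W\quad(m>5000).
\end{equation}

\subsection{Estimate for the Main Term}

\begin{lemma}\label{gauss}
Let $V>45.3$, and let $\epsilon(u)$ be continuous with $|\epsilon(u)|\le\delta\le0.1$. Put
\[
I(V):=\sqrt{\frac V\pi}\,\re\int_{-1}^1(1+iu)^{\alpha-\frac12}\exp\left(-\frac{Vu^2}{1+iu}+\epsilon(u)\right)du.
\]
Then $2-e^\delta-2.7/V\le I(V)\le e^\delta(1+2/V)$.
\end{lemma}

\begin{proof}
In the variable $s$, the integral is
\[
\int_{s^2\le1/2}\rho^{\frac52+\alpha}e^{i\psi+\epsilon}e^{-Vs^2}ds,\qquad \psi:=V\rho s^3-\left(\tfrac12-\alpha\right)\arctan u.
\]
Here $1\le\rho^{\frac52+\alpha}\le1+4s^2$, which gives the upper bound. The two terms of $\psi$ have opposite signs, so $\psi^2/2\le V^2s^6+s^2/4$. Also $\re e^{i\psi+\epsilon}\ge2-e^\delta-\psi^2/2$. Therefore
\[
I(V)\ge(2-e^\delta)(1-e^{-V/2})-\sqrt{\frac V\pi}\int_{-\infty}^\infty(1+4s^2)\left(V^2s^6+\frac{s^2}4\right)e^{-Vs^2}ds.
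\]
The subtracted term equals $2/V+27/V^2$, and the lower bound follows.
\end{proof}

\subsection{Analysis of Effective Inequalities}

\begin{proof}[Proof of Theorems \ref{main} and \ref{asymp}]
Let $N\ge2500$, and suppose first that $m\le2N+3$. The choice $t=\sqrt{A/N}$ satisfies \eqref{range}, and it gives $We^T=M_m(n)$ and
\[
\frac A\tau+N\tau=2T-\frac{Tu^2}{1+iu}.
\]
By Proposition \ref{poles} (1), the contribution of $C_0$ to \eqref{cauchy} has real part $M_m(n)I(T)$, with $\delta=t$. Lemma \ref{gauss} shows that $|I(T)-1|$ is less than $0.08$ and is $O(t)$. The other arcs contribute at most $e^T(J^{\min}+J^{\mathrm{maj}})$ in modulus. By \eqref{Jmin} and \eqref{Jmaj},
\[
\left|\frac{a_m(n)}{M_m(n)}-1\right|\le0.08+0.082+0.756<0.92.
\]
By \eqref{f12}, the same quantity is $O(t^{1-2\alpha}\log m)=O(N^{\alpha-\frac12}\log N)$.

Now suppose that $m>2N+3$, and take $k$ and $j$ as in Lemma \ref{stable}. Then $\lfloor N\rfloor\le k<N+\frac12$, so the lemma applies. It gives $a_m(n)=a_{m'}(n')$ with $m'=2k+2$ and $n'=m'k+j$. The ratio $N'=n'/m'$ satisfies $|N'-k|<\frac12$, so $m'<2N'+3$. Also $N'\ge2500$: this is clear if $j\ge0$, while $j<0$ forces $k>N$ and hence $k\ge2501$. Thus the first case applies to $(m',n')$, and $a_m(n)>0$. Since $|N'-N|<2$ and $m,m'>N$, we have $M_{m'}(n')=M_m(n)(1+O(N^{-1/2}))$. This proves Theorem \ref{asymp} and the first claim of Theorem \ref{main}.

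Finally, let $m>5002$ and $n<2500m$. Then $k\le2500$, so by Lemma \ref{stable} the number $a_m(n)$ is a coefficient of $G_{5002}(q)$. Moreover, it can be negative only if $-k\le n-mk<k$, which leaves a bounded number of choices for $n$. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Fix $m$ and $h$, let $n\to\infty$, and apply Cauchy's theorem to $(1-q^h)G_m(q)$ with $t=\sqrt{A/N}$. For $\ell\ne0,m$ we have $\theta\ge\pi/m$. Lemmas \ref{dilog} and \ref{pointwise} and Proposition \ref{minor} then show that $G_m(q)=O(e^{T-\gamma/t})$ outside $C_0\cup C_m$, for some $\gamma=\gamma(m)>0$. That part of the circle is negligible.

On $C_0$ and $C_m$ we use Proposition \ref{poles}. For each fixed real $\nu$, substituting $u=v/\sqrt T$ and using dominated convergence gives
\[
\int_{-1}^1(1+iu)^\nu\exp\left(-\frac{Tu^2}{1+iu}+O(t)\right)du\sim\sqrt{\frac\pi T}.
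\]
On $C_0$ we have $1-q^h=\alpha h\tau(1+O(t))$, so this arc contributes $(\alpha h+o(1))\,t\,M_m(n)$. On $C_m$ we have $q^{-n}=(-1)^ne^{N\tau}$. If $h$ is even, then $1-q^h=O(t)$ there, and $C_m$ contributes only $O(t^{1+\eta}M_m(n))$. If $h$ is odd, then $1-q^h=2+O(t)$, and $C_m$ contributes
\[
(-1)^n\left(\frac{2c_m'}{c_m}+o(1)\right)t^\eta M_m(n).
\]
Since $0<\eta<1$, the arc $C_0$ dominates for even $h$ and the arc $C_m$ dominates for odd $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{copart}]
By Lemma \ref{inject} we may assume $n\ge m^2-1$, so that $N\ge m-1\ge5000$. This time we take $t=\sqrt{2A/N}$. Then \eqref{range} holds and $Nt=2T$.

Put $P:=(-e^{-t};e^{-t})_\infty$, which bounds $|(-q^m;q^m)_\infty|$ on the whole circle. By \eqref{Jmin} and \eqref{Jmaj}, the arcs other than $C_0$ contribute at most $0.582\,PWe^{2T}$ in modulus to the coefficient of $q^n$ in $F_m(q)$. On $C_0$, Lemma \ref{EM} (2) with $b=\frac12$, applied at both $\tau$ and $t$, gives
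\[
(-q^m;q^m)_\infty=P\exp\left(\frac A\tau-T+O_\le(t)\right).
\]
By Proposition \ref{poles} (1), the contribution of $C_0$ therefore has real part $PWe^{2T}I(2T)/\sqrt2$, with $\delta=2t$. Lemma \ref{gauss} gives $I(2T)>0.93$, and $0.93/\sqrt2>0.65$. So the coefficient is positive.

For the second formulation, note that if $a+b=m$ and $b\mid a$, then the Burson--Eichhorn product is $F_{1+a/b}(q^b)$.
\end{proof}

\end{document}
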